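# A short proof of the small subgraph theorem for random walk traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivelevich and Michaeli found the time at which a fixed graph containing a cycle appears in the trace of a random walk on $G(n,p)$. We give a short, self-contained proof of their theorem under a weaker hypothesis on $p$. The same method gives the threshold for every fixed forest, which contains their second theorem as the case $p=1$, and extends the first theorem to random regular graphs. This answers two of their questions.

## 1. Introduction

Let $G$ be a graph on $[n]$. The *walk* $X_0,X_1,\dots$ on $G$ starts at a uniformly random vertex, and $X_{j+1}$ is chosen uniformly from the set consisting of $X_j$ and its neighbours. The *trace* $\Gamma_t$ is the graph on $[n]$ formed by the edges crossed in the first $t$ steps. For a fixed graph $H$ put
$$m=m(H)=\max\{e(F)/v(F):F\subseteq H,\ v(F)>0\},\qquad t^*=n^{2-1/m}.$$
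If $H$ contains a cycle, then $m\ge1$ and so $t^*\ge n$. We write $f\ll g$ for $f/g\to0$, and *whp* for "with probability tending to 1".

### Known results

The main theorem of Krivelevich and Michaeli is the following.

**Theorem A** ([9, Theorem 1.3]). *Let $H$ be a fixed graph containing a cycle, let $\varepsilon>0$, and let $G\sim G(n,p)$ with $p\ge n^{-1/m+\varepsilon}$. Then $\mathbb P(H\subseteq\Gamma_t)$ tends to $0$ if $t\ll t^*$, and to $1$ if $t\gg t^*$.*

They also proved that on $K_n$ a tree with $2\rho$ vertices of odd degree has threshold $n^{1-1/\rho}$, and that the threshold of a forest is the largest threshold of a component [9, Theorem 1.5 and Corollary 1.6]. They asked whether these forest thresholds persist on $G(n,p)$ for $p\ge n^{-1+\varepsilon}$, and whether Theorem A holds on random regular graphs.

Their proof rests on a two-sided estimate, asymptotically exact for $t\gg n$, of the probability that a given copy of $H$ lies in the trace. Starting from Hildebrand's mixing theorem [7], they bound the numbers of visits to vertices and edges. They then classify the possible sets of crossing times by their runs and short gaps, and analyse the walk conditioned on these crossings. A second moment calculation for the trace finishes the proof.

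Anastos, Michaeli and Petti [1] observed that the case $G=K_n$ can be reproved by cutting the walk into independent pieces and applying their results on random motif graphs. I know of no other proof for general $p$.

### What is new

The main contribution is a short proof, in Section 2, of the following theorem.

**Theorem 1.** *Let $H$ be a fixed graph containing a cycle, let $\varepsilon>0$, and let $G\sim G(n,p)$ with $np\ge n^\varepsilon$.*

*(a) $\mathbb P(H\subseteq\Gamma_t)\le C\,t/t^*+o(1)$, where $C=C(H,\varepsilon)$.*

*(b) If $p\gg n^{-1/m}$ and $t\gg t^*$, then whp $H\subseteq\Gamma_t$.*

Since $m\ge1$, this contains Theorem A. When $m>1$, the condition $p\gg n^{-1/m}$ already gives $np\ge n^{1-1/m}$ for large $n$. In that case the factor $n^\varepsilon$ in Theorem A is unnecessary, and it suffices that $p$ is above the threshold for $G$ itself to contain $H$.

Two observations replace the key estimate of [9].

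- For (a), we look only at the *first* crossing of each edge. The strong Markov property then gives a product bound, and repeated crossings never have to be counted.
- For (b), we show that the trace contains a binomial random graph of the right density. No lower bound for a given copy is needed, and no correlation estimate for the walk.

The required mixing estimate is also proved below. Section 2 quotes nothing beyond basic probability and linear algebra.

Sections 3 and 4 answer the two questions from [9]. They are not needed for Theorem 1.

The tools are classical: Wigner's trace method (see [6]), Doeblin's splitting of a transition kernel (see [2, 10]), and Poissonization. The use of fast mixing in this problem comes from [9], and the use of independent pieces, for $K_n$, appears in [1].

## 2. Proof of Theorem 1

Put $d=np$ and $s=\lceil5/\varepsilon\rceil$. Thus $s$ is a constant and $d^s\ge n^5$. Implied constants depend only on $\varepsilon$ and on the fixed graph being sought.

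Let $P$ be the transition matrix of the walk, and let $d_v=1+\deg v$. The distribution $\pi(v)=d_v/\sum_ud_u$ is stationary. Call $G$ *good* if for all vertices $u,v$,
$$\frac d2\le d_v\le2d\qquad\text{and}\qquad\frac1{2n}\le P^s(u,v)\le\frac2n.$$
In a good graph, the entries of $\pi=\pi P^s$ lie between $1/(2n)$ and $2/n$. So the law of $X_0$ is at most $2\pi$, and hence so is the law of every $X_j$. Also, for $j\ge s$ each row of $P^j$ is an average of rows of $P^s$. Therefore
$$\mathbb P(X_j=v)\le\frac4n\quad(j\ge0),\qquad\qquad P^j(u,v)\le\frac2n\quad(j\ge s).\tag{1}$$

### 2.1 Mixing

**Lemma 2.** *Whp $G(n,p)$ is good.*

*Proof.* By Chernoff's bound, whp $d_v=(1+o(1))d$ uniformly in $v$, and then $\pi(v)=(1+o(1))/n$.

Let $A$ be the adjacency matrix and let $B=A-\mathbb EA$. Expand $\mathbb E\operatorname{tr}B^{2s}$ as a sum over closed walks of length $2s$ in $K_n$. A walk that uses some edge exactly once contributes zero. Any other walk has $j\le s$ distinct edges and at most $j+1$ vertices. There are $O(n^{j+1})$ such walks. Each contributes at most $p^j$, because $|\mathbb E(B_{uv})^i|\le p$ for $i\ge2$. Hence $\mathbb E\operatorname{tr}B^{2s}=O(nd^s)$, and Markov's inequality gives
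$$\mathbb P(\|B\|>d^{3/4})=O(nd^{-s/2})=o(1).$$

Assume now that the degree estimate holds and that $\|B\|\le d^{3/4}$. Let $D=\operatorname{diag}(d_v)$ and let $J$ be the all-ones matrix. Since $A+I=pJ+B+(1-p)I$, the symmetric matrix
$$S=D^{1/2}PD^{-1/2}=D^{-1/2}(A+I)D^{-1/2}$$
is within $2d^{-1/4}$ of a rank-one matrix in operator norm. By Weyl's inequality, all but one of its eigenvalues have absolute value at most $2d^{-1/4}$. The remaining eigenvalue is $1$, with unit eigenvector $(\sqrt{\pi(v)})_v$. Therefore
$$P^s(u,v)=\sqrt{d_v/d_u}\;S^s(u,v)=\pi(v)+O(d^{-s/4})=\frac{1+o(1)}n.\qquad\square$$

### 2.2 Proof of (a)

We may assume $t\le t^*$. Fix a good $G$ and an edge $xy$ of $G$. At each visit to $x$ or $y$, the walk crosses $xy$ next with probability at most $2/d$. By (1), the probability of crossing $xy$ within $t$ steps is at most
$$\frac{16t}{nd}\quad\text{from the uniform start},\qquad\quad\frac4d\Big(s+\frac{2t}n\Big)\quad\text{from any starting vertex}.\tag{2}$$
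The second bound is $O(t^*/(nd))$, since both $t$ and $n$ are at most $t^*$.

Choose $F\subseteq H$ with $k$ vertices and $\ell=mk$ edges, and let $F_0$ be a copy of $F$ in $G$. If $F_0\subseteq\Gamma_t$, its edges are first crossed in one of $\ell!$ orders. For each order, apply the first bound in (2) to the first edge. For each later edge, apply the strong Markov property at the preceding first crossing, and use the second bound. This gives
$$\mathbb P(F_0\subseteq\Gamma_t\mid G)=O\left(\frac t{t^*}\Big(\frac{t^*}{nd}\Big)^{\ell}\right).$$
The expected number of copies of $F$ in $G(n,p)$ is at most $n^kp^\ell$, and
$$n^kp^\ell\Big(\frac{t^*}{nd}\Big)^\ell=n^{k-\ell/m}=1.$$
Hence $\mathbb P(H\subseteq\Gamma_t)\le\mathbb P(G\text{ is not good})+O(t/t^*)$, and Lemma 2 finishes the proof. $\square$

### 2.3 Proof of (b)

We use the next lemma with $L=1$ here, and with larger $L$ in Section 3.

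**Lemma 3.** *Fix $L\ge1$, let $t\to\infty$, and put $N=\lfloor t/(3(s+L))\rfloor$. On a good graph, the walk can be coupled with independent $L$-step walks $Y_1,Y_2,\dots$, each with a uniform start, so that whp $Y_1,\dots,Y_N$ are all segments of $(X_0,\dots,X_t)$. The error probability tends to zero uniformly over good graphs.*

*Proof.* Since $P^s(u,v)\ge1/(2n)$, we can write $P^s(u,v)=\frac1{2n}+\frac12Q(u,v)$ with $Q$ a stochastic matrix. Generate the walk in rounds of $s+L$ steps. In a round starting at $u$, toss a fair coin. Choose the position after $s$ steps uniformly on heads, and from $Q(u,\cdot)$ on tails. Fill in the intermediate positions according to their conditional law given the two endpoints. Then run $L$ more steps.

This produces the correct law for the walk. Let $Y_i$ be the last $L$ steps of the $i$th round with heads. It starts at a uniform vertex independent of all earlier rounds, so the $Y_i$ are independent and have the stated law. By the law of large numbers, whp at least $N$ of the first $\lfloor t/(s+L)\rfloor$ coins are heads. $\square$

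Fix a good $G$ and take $L=1$. Each $Y_i$ crosses at most one edge, and it crosses a given edge $xy$ of $G$ with probability
$$\frac1n\Big(\frac1{d_x}+\frac1{d_y}\Big)\ge\frac1{nd}.$$
Let $K$ be an independent Poisson variable with mean $N/2$, so that whp $K\le N$. The numbers of crossings of the different edges of $G$ by $Y_1,\dots,Y_K$ are independent Poisson variables, each with mean at least $N/(2nd)$. We can therefore couple so that whp $\Gamma_t\supseteq G_\theta$, where $G_\theta$ keeps each edge of $G$ independently with probability
$$\theta=1-e^{-N/(2nd)}.$$

The number $\theta$ does not depend on $G$. So for $G\sim G(n,p)$ we have $G_\theta\sim G(n,q)$, where
$$q=p\theta\ge\frac12\min\Big\{p,\frac N{2n^2}\Big\}\gg n^{-1/m}.$$
By Lemma 2, it follows that
$$\mathbb P(H\subseteq\Gamma_t)\ge\mathbb P(H\subseteq G(n,q))-o(1).$$

The right side tends to $1$ by the classical theorem of Erdős–Rényi [5] and Bollobás [3], whose proof we recall. Let $Z$ count the copies of $H$ in $G(n,q)$. Grouping pairs of copies by their intersection gives
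$$\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le1+O\Big(\sum_{F\subseteq H,\ e(F)\ge1}n^{-v(F)}q^{-e(F)}\Big)=1+o(1),\tag{3}$$
because $n^{v(F)}q^{e(F)}\ge(nq^m)^{v(F)}\to\infty$. By Chebyshev's inequality, whp $Z>0$. $\square$

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Forests

Let $T$ be a tree with $\ell\ge1$ edges. A *cover* of $T$ of *type* $(r,b)$ is a list of $r$ walks in $T$, without lazy steps, that together cross every edge and have total length $\ell+b$. Define
$$\tau(T)=\min\ n\,(d^b/n)^{1/r},$$
where the minimum is over all covers.

Covering $T$ by single edges shows that $1\le\tau(T)\le n^{1-1/\ell}$. Only $r\le\ell$, and the least $b$ for each such $r$, matter. So the minimum is attained within a finite list of covers depending only on $T$. For a forest $F$, let $\tau(F)$ be the maximum of $\tau(T)$ over the components $T$ that have an edge.

**Theorem 4.** *Let $F$ be a fixed forest with at least one edge, let $\varepsilon>0$, and let $G\sim G(n,p)$ with $d=np\ge n^\varepsilon$. Then $\mathbb P(F\subseteq\Gamma_t)$ tends to $0$ if $t\ll\tau(F)$, and to $1$ if $t\gg\tau(F)$.*

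*Proof of the first assertion.* Take a component $T$, with $\ell$ edges, such that $t\ll\tau(T)$. Then $t\ll n$. By Theorem 1(a), applied to cycles, whp $\Gamma_t$ has no cycle of length at most $s+\ell$. Fix a good $G$. We bound the probability that $\Gamma_t$ has no such cycle and contains a given copy $T_0$ of $T$.

List the edges of $T_0$ in the order and direction of their first crossings, as $x_1y_1,\dots,x_\ell y_\ell$. There are $O(1)$ possible lists; fix one. Let $R_i$ be the path in $T_0$ from $y_i$ to $x_{i+1}$, and let $a_i$ be its length. After first crossing $x_iy_i$, the walk travels from $y_i$ to $x_{i+1}$ in some number $j<t$ of steps, and then makes its first crossing of $x_{i+1}y_{i+1}$. There are two cases.

- Suppose $j\ge s$. By (1), such a segment has probability at most $t\cdot\frac2n\cdot\frac2d$.
- Suppose $j<s$. These $j$ steps and $R_i$ form a connected subgraph of $\Gamma_t$ with fewer than $s+\ell$ edges, which must be a tree. So the segment has at most $s$ steps, crosses the edges of $R_i$ in order, and then crosses $x_{i+1}y_{i+1}$. Such a segment has probability at most $\binom s{a_i+1}(2/d)^{a_i+1}$.

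By (2) and the strong Markov property at the first crossings, this list contributes
$$O\left(d^{-\ell}\,\frac tn\prod_{i=1}^{\ell-1}\Big(\frac tn+d^{-a_i}\Big)\right).$$

Sum over the $O(nd^\ell)$ copies of $T$ in $G$ and expand the product. We obtain $O(1)$ terms of the form $O(n(t/n)^rd^{-b})$. Here $r-1$ indices select the factor $t/n$, and $b$ is the sum of $a_i$ over the other indices. For each of those other indices, join $x_iy_i$ to $x_{i+1}y_{i+1}$ by $R_i$. This gives a cover of type $(r,b)$. Hence
$$n(t/n)^rd^{-b}\le(t/\tau(T))^r=o(1).\qquad\square$$

*Proof of the second assertion.* By monotonicity we may assume $\tau(F)\ll t\ll n$. Fix a good $G$.

Suppose first that $F=T$ is a tree with $\ell$ edges. Let $W_1,\dots,W_r$ be an optimal cover, of type $(r,b)$. Apply Lemma 3 with a constant $L\ge\ell+b$. From $Y_1,\dots,Y_N$ form $r$ disjoint groups of $M=\lfloor N/r\rfloor=\Theta(t)$ pieces each.

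For $\alpha\in[M]^r$, let $I_\alpha$ indicate that there is an embedding $\varphi:T\to G$ such that, for every $i$, the $\alpha_i$th piece of group $i$ begins with $\varphi(W_i)$. There are at least $n(d/2-\ell)^\ell$ embeddings. They give disjoint events, each of probability at least $n^{-r}(2d)^{-\ell-b}$. Thus
$$\mu:=\mathbb EI_\alpha=\Omega(n^{1-r}d^{-b}).$$

If $\alpha$ and $\beta$ differ in every coordinate, then $I_\alpha$ and $I_\beta$ are independent. Suppose they agree in exactly $j\ge1$ coordinates. Since $T$ is connected, we can order the other $r-j$ indices so that each $W_i$ meets a walk whose index is either shared or earlier in the order. Reveal the pieces of $\alpha$, and then the remaining pieces of $\beta$ in this order. For $I_\beta=1$, each new piece must be at an already determined vertex at a prescribed time. By (1),
$$\mathbb EI_\alpha I_\beta\le\mu(4/n)^{r-j}.$$
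There are $O(M^{2r-j})$ such pairs. Since $M\le n$, the sum $Z=\sum_\alpha I_\alpha$ satisfies
$$\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}=O\Big(\sum_{j=1}^r\Big(\frac nM\Big)^j\frac{d^b}n\Big)=O\Big(\Big(\frac{\tau(T)}t\Big)^r\Big)=o(1).$$
So whp the pieces contain a copy of $T$.

For a forest we argue as in [9]. Choose $L$ large enough for all components, give each component with an edge its own equal share of the pieces, and find the copies one at a time. By (1) and independence, the pieces in each share avoid the $O(1)$ vertices of the earlier copies with probability $1-O(t/n)=1-o(1)$. Isolated vertices of $F$ can be placed on any unused vertices. $\square$

**The complete graph.** Suppose $T$ has $2\rho$ vertices of odd degree. Repeatedly deleting the edges of a path between two leaves gives a cover of type $(\rho,0)$, since each deletion reduces the number of odd-degree vertices by two.

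Conversely, the multigraph formed by a cover of type $(r,b)$ has at most $2r$ vertices of odd degree, and it arises from $T$ by adding $b$ edges. So $r+b\ge\rho$. If $d\ge n^{1/\rho}$, this gives $d^b/n\ge n^{-r/\rho}$ for every cover. Therefore
$$\tau(T)=n^{1-1/\rho}\qquad\text{whenever }d\ge n^{1/\rho}.$$
Taking $p=1$ recovers Theorem 1.5 and Corollary 1.6 of [9].

**Sparser graphs.** The star $K_{1,3}$ has covers of types $(2,0)$ and $(1,1)$, and
$$\tau(K_{1,3})=\min\{\sqrt n,\ np\}.$$
When $np\ll\sqrt n$, the walk creates this star by backtracking, well before time $\sqrt n$. So the forest thresholds for $K_n$ do not persist for all $p\ge n^{-1+\varepsilon}$, and that question from [9] has a negative answer.

## 4. Random regular graphs

The question about random regular graphs has a positive answer. In this section only, we quote three published results. Let $G$ be a uniformly random $d$-regular graph on $[n]$, and put $p=d/n$. Let $\lambda$ be the largest absolute value of an adjacency eigenvalue on the orthogonal complement of the all-ones vector.

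1. For fixed $\alpha\in(0,1)$ and $n^\alpha\le d\le n/2$, whp $\lambda=O(\sqrt d)$ (Tikhomirov and Youssef [11, Theorem A]).
2. If $1\ll d\ll n$, then every fixed labelled graph $F_0$ satisfies
$$\mathbb P(F_0\subseteq G)=(1+o(1))\,p^{e(F_0)}\tag{4}$$
(Kim, Sudakov and Vu [8]).
3. A sequence of $d$-regular graphs with $d/n\to c>0$ and $\lambda=o(n)$ has $(1+o(1))c^{e(F)}n^{v(F)}$ labelled copies of each fixed graph $F$ (Chung, Graham and Wilson [4]).

**Corollary 5.** *Theorem 1 holds for the random $d$-regular graph with $d\ge n^\varepsilon$ and $p=d/n$.*

*Proof.* The bound $\lambda=O(\sqrt d)$ also holds whp for $d>n/2$. Indeed, passing to the complement changes $\lambda$ by at most $1$, and the complement either has degree below $\sqrt n$ or is covered by the first result. Since $P=(A+I)/(d+1)$, whp $P^s(u,v)=1/n+O(d^{-s/2})$ for all $u,v$. So whp $G$ is good.

Estimate (4) also holds when $d/n\to c>0$. To see this, take expectations in the third result, noting that the count never exceeds $n^{v(F)}$, and use symmetry. By passing to subsequences, (4) holds for all $d\ge n^\varepsilon$.

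Apart from goodness, Sections 2.2 and 2.3 use the law of $G$ in two places: the expected number of copies of $F$ in $G$, and the first two moments of the number of copies of $H$ in $G_\theta$, in (3). By (4), each of these quantities is $1+o(1)$ times its value for $G(n,p)$. Both proofs therefore apply. $\square$
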